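# Starting-line law for the quantum Mpemba effect in quasiperiodic systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how a particle relaxes on an open chain whose hopping, onsite potential and one-way bond dissipation are all quasiperiodic. If the hopping modulation has no zeros, we prove that the steady state is exponentially localized at one edge for every dissipation strength outside a discrete set. Above an explicit dissipation threshold, this holds for any hopping. In both cases there is a velocity $v$ such that, for every initial state, the trace distance at time $\tau$ is asymptotically the initial probability of lying farther than $v\tau$ from that edge. This law replaces the starting-line hypothesis of Zhou, Lu, Cheng and Gao. The center-of-mass distance fixes the area under the relaxation curve, but not the order in which curves reach a threshold. We obtain a criterion for crossings, and a quantum Mpemba effect in which the faster state starts behind.

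## I. Introduction

Quasiperiodic lattices are a standard setting for Anderson localization [1]. When both the hopping and the onsite potential are modulated, a one-dimensional chain supports extended, critical and localized eigenstates. Recent work asks how much of this structure survives contact with an environment [2,3].

Directional dissipation adds a second mechanism of localization, the Liouvillian skin effect. Haga et al. [4] showed that it makes the relaxation time grow with the system size even when the gap stays open. Inhomogeneous rates can change this picture and lead to erratic localization and subdiffusion [5]. An abrupt decay of the trace distance, known as cutoff, has been studied for quantum Markov chains [6] and quadratic fermionic Lindbladians [7].

In the quantum Mpemba effect, a state that starts farther from the steady state overtakes a closer one [8]. The effect has been reported in dissipative quasiperiodic chains [9,10] and linked to the skin effect [11,12] and to Stark localization [13]. Zhou, Lu, Cheng and Gao [2] observed it numerically on 100 sites with quasiperiodic bond dissipation. Their starting-line hypothesis attributes the order of relaxation to the center-of-mass (COM) distance from the steady state. The related picture of an excitation crossing the chain at finite speed appears in Ref. [11], where the analytic solution is restricted to zero coherent hopping.

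Here we prove a relaxation law for all initial states, with coherent hopping and modulated rates both present. The quantum-jump description [14] gives a random walk in a quasiperiodic environment. For classical walks with bounded steps, a Lyapunov exponent decides the direction of motion [15,16], and cutoff can be derived from the concentration of a hitting time [17]. We borrow this strategy, but those theorems do not apply here. Coherent motion produces steps of unbounded length, the rates come arbitrarily close to zero, and the states carry coherences. We must also show that the coherent current does not cancel the drift.

Section II introduces the model and its jump statistics. Section III proves that the steady state is localized. Section IV proves the starting-line law and applies it to the Mpemba effect. Section V summarizes the results and their limits.

## II. Model and jump statistics

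We consider one particle on $L\ge10$ sites with open ends,

$$H=\sum_{n=1}^{L-1}J_n\big(|n\rangle\langle n+1|+{\rm H.c.}\big)+\sum_{n=1}^LV_n|n\rangle\langle n|. \tag{1}$$

Here $\theta_n=\theta+n\alpha$ with $\alpha$ irrational, $J_n=J(\theta_n)=t+t_1\cos2\pi\theta_n$ and $V_n=V\cos2\pi\theta_n$, with $t>0$ and $t_1\ge0$. With $L_n=|n\rangle\langle n+1|$, the master equation is

$$\dot\rho=\mathcal L\rho=-i[H,\rho]+\sum_{n=1}^{L-1}\gamma_n\Big(L_n\rho L_n^\dagger-\tfrac12\{L_n^\dagger L_n,\rho\}\Big). \tag{2}$$

Reference [2] writes $\gamma_n=\gamma\cos2\pi\alpha n$. Negative rates are unphysical: starting from $|n+1\rangle$, the population of site $n$ is $\gamma_n\tau+O(\tau^2)$. We therefore take $\gamma_n=\gamma g(\theta_n)$, with $\gamma>0$ and $g=|\cos2\pi\theta|$ or $g=\cos^22\pi\theta$. We assume that no $J_n$ is exactly zero, which excludes at most countably many $\theta$.

The proofs apply to any continuous modulations such that $g\ge0$, $\ln g$ is integrable, and $g$ has finitely many zeros, no two on one orbit and none shared with $J$. We call the chain *regular* if $\min|J|>0$, which in the cosine model means $t_1<t$.

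Call bond $n$, and site $n$ with it, *active* if $g(\theta_n)\ge\epsilon_0$, and *idle* otherwise. We fix $\epsilon_0$ so small that idle bonds are at least four apart and have $|J_n|\ge\epsilon_0$. We also require the level set $\{g=\epsilon_0\}$ to have measure zero. Let $x^*$ be the active site nearest to $x$, with ties broken to the left, and let $o\le2$ be the first active site. Positive constants $C,c,\mu$ may change from line to line and never depend on $L$ or on the initial state. In this section they are locally uniform in $\gamma$.

Between jumps the state evolves with $U_\tau=e^{-iK\tau}$, where $K=H-\frac i2\Gamma$ and $\Gamma=\sum_n\gamma_n|n+1\rangle\langle n+1|$. We need a bound of Combes–Thomas type [18].

**Lemma 1.** For every real function $\eta$ of the site with $|\eta(n+1)-\eta(n)|\le1$,

$$\|e^{\mu\eta}U_\tau e^{-\mu\eta}\|\le Ce^{-c\tau}. \tag{3}$$

The bound also holds for nearby complex $\gamma$, and on the infinite chain at every phase.

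*Proof.* Let $(E-K)\psi=\varphi$, with ${\rm Im}\,E\ge0$ and $|E|\le\|K\|+1$. The imaginary part of $\langle\psi|\varphi\rangle$ gives $\langle\psi|\Gamma|\psi\rangle\le2\|\psi\|\|\varphi\|$. This controls $\psi_k$ whenever bond $k-1$ is active.

If bond $k-1$ is idle and $k\ge4$, row $k-1$ of the equation gives $\psi_k$ in terms of the controlled amplitudes $\psi_{k-1},\psi_{k-2}$ and of $\varphi_{k-1}$. The first three amplitudes follow in the same way from two consecutive controlled sites among $2,\dots,5$, since $J_1J_2J_3\neq0$. Hence $\|\psi\|^2\le C(\|\psi\|\|\varphi\|+\|\varphi\|^2)$.

As $K$ equals its transpose, the adjoint obeys the same estimate, so the resolvent is bounded for ${\rm Im}\,E\ge0$. By a Neumann series, it stays bounded for ${\rm Im}\,E\ge-c$ under all small perturbations of $K$. These include conjugation by $e^{\mu\eta}$ and a small complex change of $\gamma$. Integrating $e^{-iE\tau}$ times the resolvent along a contour in ${\rm Im}\,E\le-c$ proves Eq. (3). ∎

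A jump across bond $n$ resets the state to $|n\rangle$. We say that the particle *lands* on $n$, and call the evolution between jumps a *flight*. The landing sites form a Markov chain with

$$P(m,n)=\gamma_nG(m,n+1),\qquad G(m,k)=\int_0^\infty|\langle k|U_\tau|m\rangle|^2d\tau\le Ce^{-\mu|m-k|}. \tag{4}$$

Flight durations have exponential tails. At short times, $|\langle k|U_\tau|m\rangle|$ has leading term $\tau^{|k-m|}/|k-m|!$ times the moduli of the intervening hoppings. Thus all $G(m,k)$ are positive. The following properties will be used.

**(P1)** With probability at least $c$, a flight from any site lands on the nearest active site to its left, or on $o$ if there is none. This follows from the short-time term, because an idle bond has $|J_n|\ge\epsilon_0$.

**(P2)** For a regular chain, the same term gives $P(m,n)\ge c\,g(\theta_n)$ for $|m-n|\le2$.

**(P3)** Consider a flight starting at distance at least $r$ from both ends. By Eq. (3) and Duhamel's formula, the joint law of its duration and landing site is within $Ce^{-cr}$, in total variation, of the law on the infinite chain. The latter is continuous in $(\theta,\gamma)$.

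**(P4)** The successive landings on active sites form a Markov chain $Q$ with $Q(m,n)\le Ce^{-\mu|m-n|}$. The times between them have bounded second moments. The matrix $Q$ continues analytically to complex $\gamma=z$ in a disc independent of $L$, with the same bound on $|Q_z|$.

To prove (P4), continue the integrand of Eq. (4) as $\langle k|U^z_\tau|m\rangle\overline{\langle k|U^{\bar z}_\tau|m\rangle}$. Splitting into active and idle blocks gives

$$Q=P_{\mathcal{AA}}+P_{\mathcal{AI}}(1-P_{\mathcal{II}})^{-1}P_{\mathcal{IA}}.$$

By (P1), the rows of $P_{\mathcal{II}}$ sum to at most $1-c$. For smaller $\mu$ and nearby $z$, their absolute sums with weight $e^{\mu|m-n|}$ are at most $1-c/2$, so the Neumann series converges with that weight. The number of flights per step of $Q$ has a geometric tail, which gives the moment bound.

For a steady state $\rho_{ss}$, let $p_k=\langle k|\rho_{ss}|k\rangle$, and let $\nu(n)=\gamma_np_{n+1}$ be the rate of landings on $n$. Stationarity gives $\rho_{ss}=\sum_m\nu(m)\int_0^\infty U_\tau|m\rangle\langle m|U_\tau^\dagger d\tau$. Therefore

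$$p_k=\sum_m\nu(m)G(m,k),\qquad \nu P=\nu. \tag{5}$$

Since $G>0$, the steady state is unique. The restriction of $\nu$ to the active sites is stationary for $Q$.

We end this section with two elementary lemmas. The second uses a standard renewal coupling [19].

**Lemma 2.** Suppose $|w_L(x)-w_L(y)|\le C(1+|x-y|)$ on $\{1,\dots,L\}$. Suppose that for each $\epsilon>0$ there are $n$, $r$ and Riemann integrable functions $F^\pm$, with $\int(F^+-F^-)\le\epsilon n$, such that

$$F^-(\theta_a)\le w_L(a+n)-w_L(a)\le F^+(\theta_a)\qquad(r\le a\le L-r).$$

Then there is a number $\ell$, lying in each interval $[\frac1n\int F^-,\frac1n\int F^+]$, such that for every $\epsilon>0$

$$|w_L(b)-w_L(a)-\ell(b-a)|\le\epsilon|b-a|+C_\epsilon.$$

*Proof.* Add the inequalities along $a,a+n,a+2n,\dots$, and use the Lipschitz bound for the remainder and near the ends. By Weyl's theorem for the rotation $n\alpha$, the averages of $F^\pm$ converge uniformly in the starting phase. Any limit point of $[w_L(L)-w_L(1)]/L$ lies in all the stated intervals and serves as $\ell$. ∎

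**Lemma 3.** Let $Q$ be an irreducible stochastic matrix on $\{1,\dots,M\}$, with stationary vector $\nu$ and $Q(a,a-1)\ge c$. Start at $a>1$ and stop at the first step below $a$. Let $D(a,\cdot)$ be the law of the stopping site.

(i) The mean number of visits to $x$ before stopping is at most $\nu(x)/[c\,\nu(a)]$.

(ii) Suppose $D(a,y)\le Ce^{-\mu(a-y)}$. Two copies of the descending chain $D$, started from $x\ge x'$, can be coupled to pass through a common site $Z$ and coincide afterwards, with $\Pr(x'-Z>r)\le C'e^{-c'r}$.

*Proof.* (i) On average at most $1/c$ excursions from $a$ are begun before stopping. A complete excursion visits $x$ on average $\nu(x)/\nu(a)$ times. Wald's identity gives the bound.

(ii) In each round, move the higher copy until it is at or below the other. It visits each site at most once, so, given the past, the new gap exceeds $r$ with probability at most $\sum_{j\ge1}\sum_{i>r}Ce^{-\mu(i+j)}\le C'e^{-\mu r}$. Thus the gap is at most some fixed $r_0$ with probability at least $1/2$. The next round then closes it with probability at least $c^{r_0}$. The number of rounds therefore has a geometric tail. Since $x'-Z$ is the sum of the gaps produced, it has an exponential tail. ∎

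## III. Dissipation driven localization of the steady state

We call $\rho_{ss}$ a *left skin state* if, for some $\kappa>0$ and all $L$,

$$\nu(b)\le Ce^{-\kappa(b-a)}\nu(a)\qquad\text{for all active }a<b. \tag{6}$$

For a regular chain, a *right skin state* is defined by the mirror condition. In either case Eq. (5) and (P1) show that $p_k$ decays exponentially away from that edge, uniformly in $L$.

**Theorem 1.** (a) The steady state is a left skin state whenever

$$\gamma>\gamma_*=2\exp\int_0^1\ln\frac{|J(\theta)|}{g(\theta)}\,d\theta .$$

(b) For a regular chain there is an exponent $\lambda(\gamma)$, independent of $\theta$, such that for all $\epsilon>0$ and all active $a,b$,

$$\Big|\ln\frac{\nu(b)}{\nu(a)}-\lambda(b-a)\Big|\le\epsilon|b-a|+C_\epsilon. \tag{7}$$

The zeros of $\lambda$ have no accumulation point in $(0,\infty)$. Hence, for every $\gamma$ outside a discrete set, the steady state is a left ($\lambda<0$) or right ($\lambda>0$) skin state.

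For $g=|\cos2\pi\theta|$, Jensen's formula gives $\gamma_*=2\big(t+\sqrt{t^2-t_1^2}\big)$ when $t_1\le t$, and $\gamma_*=2t_1$ when $t_1\ge t$. Neither value depends on $V$. Part (b) shows that, for the rates used here and $t_1<t$, no open region of parameters has a delocalized steady state as $L\to\infty$.

*Proof of (a).* The net steady current through each bond vanishes, so $\gamma_np_{n+1}=2J_n{\rm Im}\langle n|\rho_{ss}|n+1\rangle$. Positivity of $\rho_{ss}$ gives

$$\ln(p_{n+1}/p_n)\le f(\theta_n),\qquad f=2\ln\frac{2|J|}{\gamma g},\qquad\int f=2\ln\frac{\gamma_*}{\gamma}<0.$$

Truncate $f$ to a continuous function $\tilde f$ with values in $[-R,R']$, choosing $R$ so large that $\int\max(f,-R)<0$.

For large $R'$, the inequality $f(\theta_n)>R'$ forces $n$ to be idle. Then $n\pm1$ are active, and (P1) gives $\nu(n-1)\ge c\,\nu(n+1)$. Enlarging $R'$ if necessary,

$$\ln(p_{n+2}/p_n)\le C\le R'-R\le\tilde f(\theta_n)+\tilde f(\theta_{n+1}).$$

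Pairing these exceptional bonds with their successors yields $\ln(p_{b+1}/p_{a+1})\le\sum_{n=a+1}^b\tilde f(\theta_n)$ for active $a<b$. Since $\int\tilde f<0$, uniform equidistribution proves Eq. (6). ∎

*Proof of (b).* The proof has three steps.

**Step 1: the exponent exists and is continuous.** By (P2), $w_L(x)=\ln\nu(x^*)$ obeys the Lipschitz condition of Lemma 2. Take $a$ and $b=a+n$ away from the ends. Let $h(x)$ be the probability that the chain $P$, started at $x$, reaches $[b,L]$ before $[1,a]$. Thus $h=0$ on $[1,a]$, $h=1$ on $[b,L]$, and $Ph=h$ in between.

Put $e_+=Ph$ and $e_-=P(1-h)$. The identity $\nu(Ph-h)=0$ reads

$$\Phi:=\sum_{m\le a}\nu(m)e_+(m)=\sum_{m\ge b}\nu(m)e_-(m). \tag{8}$$

Define $\Lambda_+=e_+(a-1)+e_+(a)$ and $\Lambda_-=e_-(b)+e_-(b+1)$. Paths through consecutive active sites show that $c^n\le\Lambda_\pm\le2$.

We now show that long coherent flights change $\Phi$ by at most a factor of order $n$. Write

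$$e_+(m)=\int_0^\infty\|SU_\tau|m\rangle\|^2d\tau,\qquad S=\sum_k\sqrt{\gamma_kh(k)}\,|k+1\rangle\langle k+1|.$$

For $m<a$, let $\psi(\tau)=U_\tau|m\rangle$, and let $\Pi$ project onto the sites $\ge a$. Then $S=S\Pi$, $\Pi\psi(0)=0$, and $[\Pi,K]=J_{a-1}(|a\rangle\langle a-1|-|a-1\rangle\langle a|)$. Duhamel's formula gives

$$S\psi(\tau)=-iJ_{a-1}\int_0^\tau\big[\psi_{a-1}(s)\,SU_{\tau-s}|a\rangle-\psi_a(s)\,SU_{\tau-s}|a-1\rangle\big]ds. \tag{9}$$

For $j=a-1,a$, the Cauchy–Schwarz inequality and Eq. (3) give

$$\int_0^\infty\|SU_\tau|j\rangle\|\,d\tau\le\sqrt{\Theta\Lambda_+}+Ce^{-c\Theta}\le C\sqrt{n\Lambda_+},$$

where we chose $\Theta$ to be a large multiple of $n$. Young's convolution inequality in Eq. (9) now yields $e_+(m)\le Cn\Lambda_+[G(m,a-1)+G(m,a)]$. Summing with Eq. (5),

$$\min\{\nu(a-1),\nu(a)\}\,\Lambda_+\le\Phi\le Cn\Lambda_+[\nu(a)+p_{a-1}+p_a]. \tag{10}$$

The same argument with the projection onto sites $\le b$ gives

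$$\min\{\nu(b),\nu(b+1)\}\,\Lambda_-\le\Phi\le Cn\Lambda_-[\nu(b)+p_b+p_{b+1}]. \tag{11}$$

Suppose that $g\ge\delta$ at all sites within distance two of $a$ or $b$. By (P2) and $p_k=\nu(k-1)/\gamma_{k-1}$, the rates and populations in Eqs. (10) and (11) are comparable to $\nu(a^*)$ and $\nu(b^*)$, respectively. Hence

$$|w_L(b)-w_L(a)-\ln(\Lambda_+/\Lambda_-)|\le\ln(C_\delta n). \tag{12}$$

For fixed $n$, the function $h$ solves a finite linear system whose inverse is bounded, because the exit probability within $n$ steps is at least $c^n$. By (P3), far from the ends $\ln(\Lambda_+/\Lambda_-)$ is within 1 of its infinite-chain value $F_n(\theta_a)$. This function is continuous in $(\theta_a,\gamma)$, and $|F_n|\le Cn$.

The phases excluded in Eq. (12) lie in a finite union of intervals whose total length tends to zero with $\delta$, uniformly in $n$. Set $F^\pm=\pm Cn$ on these intervals and $F^\pm=F_n\pm\ln(eC_\delta n)$ elsewhere. Choosing first $\delta$ small and then $n$ large, Lemma 2 proves Eq. (7). It also shows that $\lambda=\lim\frac1n\int F_n$, locally uniformly in $\gamma$. So $\lambda$ is continuous.

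**Step 2: the exponent is analytic near each zero.** Let $\lambda(\gamma_0)=0$, and let $\nu,Q$ refer to $\gamma_0$. Label the active sites $1,\dots,M$. By Eq. (7),

$$\nu(j)/\nu(i)\le Ce^{\mu|i-j|/4}. \tag{13}$$

We seek the stationary vector of $Q_z$ in the form $\nu e^\phi$, with unknown increments $\xi_k=\phi(k+1)-\phi(k)$. Stationarity is equivalent to zero flux through every cut, that is, to $\mathcal F(\xi,z)=0$, where

$$\mathcal F_k=\frac{e^{-\phi(k)}}{\nu(k)}\sum_{i\le k<j}\big[\nu(i)e^{\phi(i)}Q_z(i,j)-\nu(j)e^{\phi(j)}Q_z(j,i)\big]. \tag{14}$$

By Eq. (13) and (P4), $\mathcal F$ is analytic and bounded in the maximum norm for $\|\xi\|_\infty<\mu/4$ and $z$ near $\gamma_0$, uniformly in $L$. Its derivative $\mathcal T$ with respect to $\xi$ at $(0,\gamma_0)$ maps $\xi$ to the flux of $\nu\phi$ through cut $k$, divided by $\nu(k)$.

To invert $\mathcal T$, let $\zeta_k(x)$ be the mean number of visits of $Q$ to $x$, starting from $k$ and stopping on reaching $k+1$. Then $\zeta_k-\zeta_kQ=\delta_k-\delta_{k+1}$, so $\zeta_k$ has unit flux through cut $k$ and zero flux through the others. Consequently the increments of $\phi_k=\nu(k)\zeta_k/\nu$ form column $k$ of $\mathcal T^{-1}$.

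Introduce the reversed chain $\hat Q(i,j)=\nu(j)Q(j,i)/\nu(i)$, which has $\hat Q(i,i\pm1)\ge c$. Reversing paths shows that $\phi_k(x)$ is the mean number of visits of $\hat Q$ to $k$, starting from $x$ and stopping at $k+1$. Thus $0\le\phi_k\le1/c$. By Lemma 3(i) and Eq. (13), the descending chain of $\hat Q$ obeys

$$\hat D(a,y)\le C\sum_{x\ge a}\frac{\nu(x)}{\nu(a)}\hat Q(x,y)=C\frac{\nu(y)}{\nu(a)}\sum_{x\ge a}Q(y,x)\le Ce^{-3\mu(a-y)/4}.$$

For $x>k+1$, $\phi_k(x)$ is the mean of $\phi_k$ at the first entrance of $\hat Q$ into $[1,k+1]$. In the coupling of Lemma 3(ii), the entrance points from $x$ and $x+1$ agree if $Z\ge k+1$. Together with the mirror argument for $x<k$, this gives

$$|\phi_k(x+1)-\phi_k(x)|\le Ce^{-c|x-k|}.$$

Summing over $k$ shows that $\|\mathcal T^{-1}\|_{\infty\to\infty}\le C$.

By Cauchy's estimates, $\xi\mapsto\xi-\mathcal T^{-1}\mathcal F(\xi,z)$ is a contraction of a small ball for $z$ in a disc about $\gamma_0$. Both radii are independent of $L$. The fixed point $\xi(z)$ is analytic, and it is real for real $z$. The functions

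$$\lambda_L(z)=\frac1L\Big[\ln\frac{\nu(M)}{\nu(1)}+\sum_k\xi_k(z)\Big]$$

are therefore analytic and uniformly bounded. For real $z$ they converge to $\lambda(z)$, by Step 1 and uniqueness of the stationary vector. Vitali's theorem shows that $\lambda$ is analytic near $\gamma_0$.

**Step 3: the zeros are isolated.** The accumulation points of the zeros form a closed subset of $(0,\infty)$. By continuity each of them is a zero, and by Step 2 $\lambda$ vanishes identically near it. This subset is therefore also open. By part (a), $\lambda<0$ for $\gamma>\gamma_*$, so the subset is empty. ∎

## IV. Quantum Mpemba effect and starting-line law

We measure relaxation by the trace distance $d_{\rm Tr}(\tau)=\frac12\|\rho(\tau)-\rho_{ss}\|_1$. Let $x(n)$ be the distance of site $n$ from the skin edge, so that $x(n)=n$ for a left skin state and $x(n)=L+1-n$ for a right one. The initial weight beyond distance $y$ is

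$$W(y)=\sum_{n:\,x(n)>y}\langle n|\rho(0)|n\rangle .$$

**Theorem 2 (starting-line law).** Suppose that the steady state is a skin state, as Theorem 1 guarantees for $\gamma>\gamma_*$, and for regular chains outside a discrete set of $\gamma$. Then there is a velocity $v\in(0,\infty)$ with the following property. For every $\epsilon>0$ there is $r$ such that, for all $L$, all initial states and all $\tau\ge0$,

$$W\big((1+\epsilon)v\tau+r\big)-\epsilon\ \le\ d_{\rm Tr}(\tau)\ \le\ W\big((1-\epsilon)v\tau-r\big)+\epsilon. \tag{15}$$

*Proof.* We treat a left skin state. For a right skin state the argument is reflected, with (P2) replacing (P1). Let $T$ be the time of the first landing on $o$.

**Step 1: the hitting time concentrates.** For active $x>o$ put $u(x)=\mathbb E_xT$, and set $u(o)=0$. By Lemma 3(i) and Eq. (6), the chain $Q$ started at $a$ visits $x\ge a$ on average at most $Ce^{-\kappa(x-a)}$ times before stepping below $a$. One descent thus takes a bounded mean number of steps and a bounded mean time. Also

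$$D(a,y)\le C\sum_{x\ge a}e^{-\kappa(x-a)}Q(x,y)\le Ce^{-\mu(a-y)}.$$

Since $u$ is the expected sum of the mean descent times, Lemma 3(ii) gives

$$|u(x)-u(y)|\le C|x-y|. \tag{16}$$

Each descent lasts at least $1/\max_n\gamma_n$ on average and has bounded mean length, so $u(x)\ge c(x-o)$.

Evaluated at the active landings up to time $T$, the sum of $u$ and the elapsed time is a martingale. By Eq. (16) and (P4), its increments have bounded conditional variance. Let $T_a$ be the time of the first active landing in $[1,a]$, where $o\le a<x$, and let $Y$ be its site. Reaching it takes at most $C(x-a)$ steps on average, so

$$T_a=u(x)-u(Y)+N_a,\qquad\mathbb E_xN_a=0,\qquad\mathbb E_xN_a^2\le C(x-a). \tag{17}$$

In particular, ${\rm Var}_xT\le Cx$.

**Step 2: the velocity exists.** Put $w_L(x)=u(x^*)$ and start from $x=(a+n)^*$, with $n\ge2$. As in the proof of Lemma 3(ii), the overshoot $a-Y$ has an exponential tail. Equations (16) and (17) then give $\mathbb E_xT_a=w_L(a+n)-w_L(a)+O(1)$ and $\mathbb E_xT_a^2\le Cn^2$. The second bound implies $\mathbb E_x(T_a-n^2)_+\le C$, so

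$$w_L(a+n)-w_L(a)=\mathbb E_x\min(T_a,n^2)+O(1).$$

The number of jumps up to time $n^2$ is dominated by a Poisson variable. By (P3), far from the ends the expectation is within 1 of its infinite-chain value $\tilde F_n(\theta_a)$. This bounded function is continuous at every phase whose orbit avoids $\{g=\epsilon_0\}$, so it is Riemann integrable. Lemma 2 with $F^\pm=\tilde F_n\pm C$ gives

$$|u(x)-x/v|\le\epsilon x+C_\epsilon,\qquad\frac1v=\lim_{n\to\infty}\frac1n\int\tilde F_n>0. \tag{18}$$

By Chebyshev's inequality, for each $\epsilon$ there is $r$ such that $\Pr_x(|vT-x|>\epsilon x+r)\le\epsilon$ for all active $x>o$.

**Step 3: general initial states.** Let $Y_1$ be the first landing site. For a set $I$ of landing sites, let $\Gamma_I=\sum_{n\in I}\gamma_n|n+1\rangle\langle n+1|$. Then

$$\Pr(Y_1\in I)=\int_0^\infty\|\Gamma_I^{1/2}U_\tau\,\rho(0)^{1/2}\|_{\rm HS}^2\,d\tau .$$

Insert the projections onto the sites $>y$ and $\le y$ to the left of $\rho(0)^{1/2}$. The triangle inequality and Eq. (3) give

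$$\Pr(Y_1>y+r)^{1/2}\le W(y)^{1/2}+Ce^{-\mu r},$$

$$\Pr(Y_1\le y-r)^{1/2}\le[1-W(y)]^{1/2}+Ce^{-\mu r}.$$

By Eq. (3) and the proof of (P4), the time of the first active landing and its distance from $Y_1$ have uniformly vanishing tails. Combining this with Step 2 proves Eq. (15) with $\Pr(T>\tau)$ in place of $d_{\rm Tr}(\tau)$.

**Step 4: from the hitting time to the trace distance.** It remains to find $\omega(s)\to0$, independent of $L$ and $\rho(0)$, such that

$$\Pr(T>\tau+s)-\omega(s)\le d_{\rm Tr}(\tau)\le\Pr(T>\tau-s)+\omega(s). \tag{19}$$

The steady state has uniformly exponential tails. Step 3 therefore shows that $\Pr_{ss}(T>s)\to0$ as $s\to\infty$, uniformly in $L$.

The event that no landing on $o$ occurs during the next $s$ units of time is a measurement outcome on the current state. Its probability is at least $\Pr(T>\tau+s)$ in $\rho(\tau)$, and equals $\Pr_{ss}(T>s)$ in $\rho_{ss}$. This proves the lower bound.

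For the upper bound, let $\sigma_\tau=e^{\tau\mathcal L}(|o\rangle\langle o|)$, and let $R_N$ be the time of the $N$th return to $o$. The return times are independent and have bounded mean. Their law also dominates the density $\gamma_o|\langle o+1|U_\tau|o\rangle|^2$, which is at least $c$ on a fixed interval.

Thus $R_N$ contains a binomial number of independent uniform summands. A sum of $k$ such summands has a unimodal density bounded by $C/\sqrt k$. Shifting $R_N$ by at most $s$ therefore changes its law in total variation by an amount that tends to zero as $N\to\infty$, uniformly in $L$.

Now $\sigma_\tau$ equals $\mathbb E[\sigma_{\tau-R_N};R_N\le\tau]$ plus a positive remainder of trace at most $CN/\tau$. Taking $N$ large and then $\tau$ large, we obtain

$$\sup_{0\le s'\le s}\|\sigma_{\tau-s'}-\sigma_\tau\|_1\to0 .$$

Similarly, $\rho_{ss}$ equals $\mathbb E_{ss}[\sigma_{\tau-T};T\le s]$ plus a positive remainder of trace $\Pr_{ss}(T>s)$. Hence $\|\sigma_\tau-\rho_{ss}\|_1\to0$ uniformly in $L$. Decomposing $\rho(\tau)$ in the same way on the event $T\le\tau-s$ proves the upper bound in Eq. (19). Fixing $s$ and absorbing it into $r$ completes the proof. ∎

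We now compare the law with the hypothesis of Ref. [2]. Let $\Delta x_{\rm com}$ be the distance between the initial COM and the steady-state COM.

**Corollary.** Under the assumption of Theorem 2, the following hold as $L\to\infty$.

(a) Uniformly over initial states,

$$\int_0^\infty d_{\rm Tr}(\tau)\,d\tau=\frac{\Delta x_{\rm com}}{v}+o(L). \tag{20}$$

(b) If a family of initial states has a limiting profile $W(sL)\to w(s)$, then $d_{\rm Tr}(sL/v)\to w(s)$ at every continuity point of $w$. Two limiting relaxation curves cross if and only if the difference of their profiles takes both signs.

*Proof.* Part (b) follows directly from Eq. (15). For part (a), note that $\int_0^\infty W=\Delta x_{\rm com}+O(1)$. Take $\epsilon<1/4$ and $\tau_*=2L/v$. Integrating Eq. (15) up to $\tau_*$ gives Eq. (20) with error $O(\epsilon L+r)$. For large $L$, every state has $d_{\rm Tr}(\tau_*)\le\epsilon$, so $e^{\tau_*\mathcal L}$ contracts trace distances by a factor $2\epsilon$. The remaining integral is at most $\tau_*\epsilon/(1-2\epsilon)$. ∎

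The hypothesis is thus correct for the integrated relaxation time. The time to reach a fixed threshold is instead set by a quantile of the initial position distribution. At this order, the energy and the coherences of the initial state have no independent effect.

*Localized states.* A state concentrated within $o(L)$ of distance $aL$ has a step profile. Its trace distance drops from 1 to 0 at time $aL/v+o(L)$. Among such states the COM does decide the order of relaxation.

*Thermal and extended states.* A Gibbs state at any fixed positive temperature has $w(s)=1-s$ on $[0,1]$. Indeed, $\langle n|e^{-\beta H}|n\rangle$ is bounded above and below, and away from the ends it approaches a continuous function of $\theta_n$. Equidistribution gives the profile.

For eigenstates of a regular chain we use results of Avila, Last and Simon (Theorems 2–5 and Corollary 1.5 of Ref. [20]). Let $\varphi_E$ solve the eigenvalue recurrence with $\varphi_E(0)=0$ and $\varphi_E(1)=1$. For almost every $\theta$ and almost every $E$ in the essential support of the absolutely continuous spectrum, they prove two facts:

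- $N^{-1}\sum_{n\le N}\varphi_{E'}(n)^2$ tends to one positive limit, uniformly for $E'-E=O(1/N)$.
- The chain of length $L$ has an eigenvalue within $O(1/L)$ of $E$.

Applying the first fact with $N=\lfloor sL\rfloor$ and $N=L$ shows that the eigenstate nearest to $E$ also has $w(s)=1-s$. These extended states and all Gibbs states therefore share one linear relaxation curve, which explains the absence of the effect among extended states in Ref. [2]. They finish at time $L/v$, twice as late as a localized state with the same COM.

*A faster state that starts behind.* Let A be the single-site state at distance $\lfloor3L/4\rfloor$, and let B be a Gibbs state. Exponential localization of $\rho_{ss}$ gives $d^{\rm A}_{\rm Tr}(0)\ge1-Ce^{-cL}$. Since $\rho_{\rm B}\ge(c/L)\mathbb 1\ge(c/L)\rho_{ss}$, we also have $d^{\rm B}_{\rm Tr}(0)\le1-c/L$.

For large $L$, state A is thus initially farther away both in trace distance and in COM distance, the latter being $3L/4$ against $L/2$ to leading order. Nevertheless,

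$$d^{\rm A}_{\rm Tr}\Big(\frac{4L}{5v}\Big)\to0,\qquad d^{\rm B}_{\rm Tr}\Big(\frac{4L}{5v}\Big)\to\frac15 .$$

State A reaches every fixed threshold below $1/4$ first. This is a quantum Mpemba effect whose order is opposite to the one the COM predicts. It occurs in the extended, critical and localized phases of $H$ wherever Theorem 2 applies.

Multiple crossings are also possible. Put weight $1/k$ at the center of each of $k$ equal segments. The resulting staircase crosses the Gibbs curve $2k-1$ times, although the two COM distances agree to leading order.

## V. Summary

We have proved a relaxation law for a quasiperiodic chain with quasiperiodic one-way bond dissipation. For $t_1<t$ and any $V$, the steady state is localized at one edge for all dissipation strengths outside a discrete set. For $\gamma>\gamma_*$ it is localized at the left edge for any $t_1$. In these regimes the trace distance follows the tail of the initial position distribution. The starting-line hypothesis holds for the area under the curve and for localized states, but fails in general for threshold times.

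Some cases remain open. For $t_1\ge t$ and $\gamma\le\gamma_*$, which includes four of the six parameter sets in Fig. 4 of Ref. [2], the law is proved only under condition (6). For $t_1<t$ and $\gamma\le\gamma_*$, we have not determined the sign of $\lambda$ or whether the exceptional set is empty. Finally, Eq. (15) describes the leading order in $L$ and does not resolve crossings at vanishing trace distance.
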